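\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Conj}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[A description of the strongly exposed points of $A^1$]{A description of the strongly exposed points in the ball of the Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize all strongly exposed points of the unit ball of the Bergman space $A^1$ through their magnifications at the boundary. For zero-free functions, and for two larger classes, the criterion reduces to a Hardy inequality with weight $|f|$; in general it does not. In particular, for univalent $F$ the normalized function $(F')^2$ is strongly exposed exactly when $F$ maps onto a John domain. We also prove a conjecture of Beneker and Wiegerinck.
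\end{abstract}
\maketitle

\section{Introduction.}
A boundary point of the unit ball of a Banach space is {\sl strongly exposed} if some supporting hyperplane at that point, when pushed slightly inward, cuts off a slice of small diameter. In the Hardy space $H^1$ this property is governed by the Helson--Szeg\H{o} condition \cite{ben}. For the Bergman space $A^1$ of the unit disc $D$, Beneker and Wiegerinck \cite{bw} proved that $f$ is strongly exposed precisely when the $L^\infty$-distance of $f/|f|$ to $(A^1)^\perp+C(\overline D)$ is less than one. They estimated this distance for the powers $(1-z)^\beta$, deduced their main result that normalized polynomials are strongly exposed, and conjectured the value of the distance for $-2<\beta<0$.

In this paper we describe all strongly exposed points, without reference to the annihilator. We magnify $f/|f|$ near the circle by automorphisms of $D$, and consider the holomorphic functions $g$ for which $g/|g|$ occurs as a limit. Our main result is that $f$ is strongly exposed if and only if every such $g$ has positive Cheeger constant (Theorem~\ref{th:main}). One would like to read this off from $|f|$ alone, and the natural candidate is a Hardy inequality with weight $|f|$. It is always necessary. It is sufficient if the zeros of $f$ form a finite union of interpolating sequences, or if $|f|$ is doubling on hyperbolic discs (Theorem~\ref{th:hardy}). In the second case it becomes a test on Carleson boxes (Theorem~\ref{th:box}). However, it is not sufficient in general (Theorem~\ref{th:counter}). Finally we compute the distance for every real $\beta$ (Theorem~\ref{th:beta}).

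The same question arises in Teichm\"uller theory: $f$ is strongly exposed exactly when $k\overline f/|f|$, $0<k<1$, has no degenerating Hamilton sequence, that is, represents a Strebel point \cite{el,lakic}. For the affine stretch of a domain it was known that corners do not obstruct this, while suitably narrow ends do \cite{ah}. Corollary~\ref{cor:john} gives the exact condition. Its closest relative is the theorem of Jiang and Kauranen \cite{jk} that a bounded finitely connected domain satisfies the $L^2$ inequality of Friedrichs if and only if it is a John domain. The idea of combining limits of quadratic differentials with an amenability condition is McMullen's \cite{mcm}, who used it for Poincar\'e series.

\section{The Bergman space and the Cheeger constant.}
We write $dA$ for normalized area measure on $D$, $H(D)$ for the holomorphic functions on $D$, and $A^1$ for those with $\|g\|=\int_D|g|\,dA<\infty$. Put $\sgn g=g/|g|$ and $\delta(z)=1-|z|^2$. The disc with centre $a$ and radius $R$ in the hyperbolic metric $|dz|/\delta$ is $D(a,R)$. For a conformal map $\gamma$ we set
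$$\gamma^*g=(g\circ\gamma)(\gamma')^2.$$
In this way the automorphisms of $D$ act isometrically on $A^1$. The letter $C$ denotes constants that may change from line to line, and $X\asymp Y$ means $X/C\le Y\le CX$.

A {\sl test function} is a Lipschitz function $u\ge0$, $u\not\equiv0$, with compact support in $D$. The {\sl Cheeger constant} of $g\in H(D)$, $g\not\equiv0$, is
$$\kappa(g)=\inf_u\ \int_D\delta|\nabla u||g|\,dA\Big/\int_Du|g|\,dA ,$$
the infimum being over test functions. Both integrals are unchanged when $(u,g)$ is replaced by $(u\circ\gamma,\gamma^*g)$. The definition therefore carries over to every simply connected proper subdomain of $\mathbb C$. There $\delta$ is the conformal radius, which is comparable to the distance to the boundary.

Let $\chi_t$ be $1$ for $|z|\le1-2t$, $0$ for $|z|\ge1-t$, and linear in $|z|$ in between. Then $\delta|\nabla\chi_t|\le4$, so that
\begin{equation}\label{eq:cut}
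\lim_{t\to0}\int_D\delta|\nabla\chi_t||g|\,dA=0\qquad(g\in A^1).
\end{equation}
In particular $\kappa(g)=0$ for every non-zero $g\in A^1$.

We need three lemmas. The first uses a kernel of Bers type, and the second is a form of Yu's property A \cite{yu} for the hyperbolic plane.

\begin{Lem}\label{lem:dbar}
For $g\in H(D)$ and a test function $u$ there is $G\in A^1$ with $\|G-ug\|\le\int_D\delta|\nabla u||g|\,dA$.
\end{Lem}
\begin{proof}
Let $K(z,w)=(z-w)^{-1}\bigl(\delta(w)/(1-z\overline w)\bigr)^3$. Since $K(z,w)-(z-w)^{-1}$ is holomorphic in $z$, the Cauchy--Pompeiu formula shows that
$$G(z)=u(z)g(z)-\int_DK(z,w)g(w)\overline\partial u(w)\,dA(w)$$
is holomorphic. The substitution $z=(w-\zeta)/(1-\overline w\zeta)$ gives
$$\int_D|K(z,w)|\,dA(z)=\delta(w)\int_D\frac{dA(\zeta)}{|\zeta|}=2\delta(w).$$
As $|\overline\partial u|=|\nabla u|/2$, the estimate follows.
\end{proof}

\begin{Lem}\label{lem:part}
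For every $\varepsilon>0$ there are a test function $U$ and automorphisms $\sigma_j$ such that the functions $u_j=U\circ\sigma_j$ form a locally finite partition of unity with $\sum_j\delta|\nabla u_j|\le\varepsilon$ almost everywhere.
\end{Lem}
\begin{proof}
We work in the upper half-plane, where $\delta=2y$. With $\Lambda(t)=\max(1-|t|,0)$ and $N\ge1$, put
$$u_{jk}(x+iy)=\Lambda(e^{-Nk}x-j)\,\Lambda(N^{-1}\log y-k+2)\qquad(j,k\in\mathbb Z).$$
Then $u_{jk}(z)=u_{00}(e^{-Nk}z-j)$ and $\sum u_{jk}=1$. On the support of $u_{jk}$ we have $y\le e^{N(k-1)}$. Hence $\sum y|\partial_xu_{jk}|\le2e^{-N}$, while $\sum y|\partial_yu_{jk}|\le2/N$. Take $N$ large.
\end{proof}

\begin{Lem}\label{lem:mass}
For $k\ge1$ there is a constant $C_k$ such that for all finite positive measures $\lambda,\nu$ on $D$, with $\nu$ of full support,
$$\int_D\frac{\lambda(D(a,k))}{\nu(D(a,1))}\,d\nu(a)\le C_k\lambda(D).$$
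\end{Lem}
\begin{proof}
Let $\{b_i\}$ be a maximal $\frac12$-separated set. The discs $D(b_i,\frac12)$ cover $D$, and the integral over $D(b_i,\frac12)$ is at most $\lambda(D(b_i,k+1))$. The latter discs have bounded overlap.
\end{proof}

\section{Strongly exposed points and degenerating sequences.}
Let $f\in A^1$ have norm one. The only functional of norm one that takes the value $1$ at $f$ is
$$L(g)=\int_Dg\,\overline{\sgn f}\,dA$$
(see \cite[Lemma 2]{bw}). So $f$ is strongly exposed when $\|g_n\|\le1$ and $L(g_n)\to1$ together imply $\|g_n-f\|\to0$. We call any non-zero function in $A^1$ strongly exposed if its normalization is. A sequence {\sl degenerates} if it tends to zero locally uniformly. The following fact is standard.

\begin{Lem}\label{lem:deg}
The function $f$ fails to be strongly exposed if and only if there is a degenerating sequence with $\|g_n\|\to1$ and $L(g_n)\to1$.
\end{Lem}
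\begin{proof}
Such a sequence, once normalized, cannot converge to $f$. Conversely, let $\|g_n\|\le1$, $L(g_n)\to1$ and $\inf\|g_n-f\|>0$. We may assume that $g_n\to g$ locally uniformly. Fatou's lemma, applied to $|g_n|-\Re(g_n\overline{\sgn f})$, gives $g/f\ge0$. Thus $g=cf$ with $0\le c\le1$. Since $\bigl||g_n|-|g_n-g|\bigr|\le|g|$, dominated convergence gives $\|g_n-cf\|\to1-c$. Hence $c<1$, and $(g_n-cf)/(1-c)$ is the required sequence.
\end{proof}

\section{A criterion for strongly exposed points in $A^1$.}
We call $g\in H(D)$, $g\not\equiv0$, a {\sl phase limit} of $f$ if there are automorphisms $\gamma_n$ of $D$ with $|\gamma_n(0)|\to1$ such that
$$\sgn\gamma_n^*f\to\sgn g\quad\text{in measure.}$$
Note that $g$ need not be integrable.

\begin{Th}\label{th:main}
For $f\in A^1$ of unit norm the following are equivalent.
\begin{itemize}
\item[(a)] $f$ is strongly exposed.
\item[(b)] $\kappa(g)>0$ for every phase limit $g$ of $f$.
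\item[(c)] There is $c>0$ such that $\kappa(g)\ge c$ for every phase limit $g$ of $f$.
\end{itemize}
\end{Th}
\begin{proof}
Clearly (c) implies (b). Suppose that (c) fails, and let $\varepsilon>0$. By Lemma~\ref{lem:dbar} there are a phase limit $g$, a test function $u$ and $G\in A^1$ with $\|ug\|=1$ and $\|G-ug\|<\varepsilon$. The sequence $G_n=(\gamma_n^{-1})^*G$ degenerates, because $\gamma_n^{-1}$ moves every compact set towards the circle. Moreover $\|G_n\|=\|G\|$ and
$$L(G_n)=\int_DG\,\overline{\sgn\gamma_n^*f}\,dA\to\int_DG\,\overline{\sgn g}\,dA .$$
Both $\|G\|$ and this limit are within $\varepsilon$ of $1$. Letting $\varepsilon\to0$ and taking a diagonal sequence, we see from Lemma~\ref{lem:deg} that (a) fails.

Now suppose that (a) fails. We will produce a phase limit with $\kappa(g)=0$. Take $g_n$ of unit norm as in Lemma~\ref{lem:deg}, and define
$$d\nu_n=|g_n|\,dA,\qquad d\mu_n=\tfrac12|g_n|\,|\sgn g_n-\sgn f|^2\,dA .$$
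Then $\mu_n(D)=1-\Re L(g_n)$, so $\varepsilon_n=\mu_n(D)+1/n$ tends to zero. The measure $\lambda_n=\nu_n+\mu_n/\varepsilon_n$ has mass at most $2$. We impose two conditions on a point $a$, for each integer $k\ge1$. The first is
\begin{equation}\label{eq:typ1}
\lambda_n(D(a,k))\le2^{k+4}C_k\,\nu_n(D(a,1)).
\end{equation}
By Lemma~\ref{lem:mass} it fails on a set of $\nu_n$-measure at most $2^{-k-3}$.

For the second, take the partition of Lemma~\ref{lem:part} with $\varepsilon=2^{-2k-3}$, generated by $U_k$ say. Call a member $u$ of it {\sl good} if
\begin{equation}\label{eq:typ2}
\int\delta|\nabla u|\,d\nu_n\le2^{-k}\int u\,d\nu_n .
\end{equation}
We require that $u(a)>0$ for some good $u$. The integrals $\int u\,d\nu_n$ of the other members add up to at most $2^k\varepsilon$. So this condition, too, fails on a set of $\nu_n$-measure at most $2^{-k-3}$.

The points that satisfy both conditions for all $k$ carry at least $3/4$ of $\nu_n$. Since $(g_n)$ degenerates, we can pick such points $a_n$ with $|a_n|\to1$. Choose automorphisms with $\gamma_n(0)=a_n$ and put
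$$G_n=\gamma_n^*g_n/\nu_n(D(a_n,1)).$$
Then $\int_{D(0,1)}|G_n|\,dA=1$, and by (\ref{eq:typ1}) the $G_n$ are bounded in $L^1$ on compact sets. So a subsequence converges locally uniformly to some $g\not\equiv0$. Again by (\ref{eq:typ1}),
$$\int_{D(0,k)}|G_n|\,|\sgn G_n-\sgn\gamma_n^*f|^2\,dA\le2^{k+5}C_k\varepsilon_n\to0 .$$
Hence $g$ is a phase limit of $f$.

Fix $k$, and for each $n$ take a good $u$ with $u(a_n)>0$. Then $u\circ\gamma_n=U_k\circ\sigma_n$, where $\sigma_n(0)$ lies in the support of $U_k$. Along a subsequence, $\sigma_n$ converges to an automorphism $\sigma$. Inequality (\ref{eq:typ2}) says that
$$\int_D\delta|\nabla U_k|\,|(\sigma_n^{-1})^*G_n|\,dA\le2^{-k}\int_DU_k\,|(\sigma_n^{-1})^*G_n|\,dA .$$
In the limit, $\kappa(g)=\kappa((\sigma^{-1})^*g)\le2^{-k}$. As $k$ is arbitrary, (b) fails.
\end{proof}

The next lemma helps to find the phase limits.

\begin{Lem}\label{lem:osc}
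Let $h_n\in H(D)$ and $\lambda_n\to\infty$. If $h_n'/\lambda_n$ converges locally uniformly to a function other than $0$, then no subsequence of $\sgn e^{h_n}$ converges in measure.
\end{Lem}
\begin{proof}
Put $\varphi_n=\sgn e^{h_n}$, so that $\partial\varphi_n=\frac12h_n'\varphi_n$. Let $\chi$ be smooth and supported in a closed disc on which the limit has no zeros. Then $\int\chi\varphi_n\,dA=-2\int\varphi_n\partial(\chi/h_n')\,dA\to0$. But a limit in measure would be unimodular.
\end{proof}

As an illustration, consider $\exp(-Z^\alpha)$ with $Z=(1+z)/(1-z)$. On the right half-plane this becomes $4e^{-Z^\alpha}(1+Z)^{-4}$. For $\alpha=1$ the translations by $2\pi in$ give the phase limit $e^{-Z}$. The test functions $v(\Re Z)\Lambda(\Im Z/n)$, with cut-offs $v$ tending to $1$, show that its Cheeger constant is zero. So the atomic inner function is not strongly exposed.

For $0<\alpha<1$ the function is strongly exposed. Indeed, it suffices to consider the maps $Z\mapsto X_nZ+iY_n$. Put $Z_n=X_n+iY_n$. If $Z_n$ tends to a finite boundary point, the limit is constant. If $Z_n\to\infty$, Lemma~\ref{lem:osc} forces $\alpha X_nZ_n^{\alpha-1}$ to be bounded. The phase limit is then a multiple of $e^{-\lambda Z}$, with $\lambda$ zero or non-real. In each case its modulus is constant on a family of parallel rays issuing from the boundary. The inequality $\int_0^\infty u\,dt\le\int_0^\infty t|u'|\,dt$ on these rays gives $\kappa>0$.

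\section{The Hardy inequality, Part I.}
We say that $f\in A^1$ satisfies the {\sl Hardy inequality} if there are $r<1$ and $C$ such that
\begin{equation}\label{eq:H}
\int_Du|f|\,dA\le C\int_D\delta|\nabla u||f|\,dA\tag{H}
\end{equation}
for all test functions $u$ that vanish on $\{|z|\le r\}$. By (\ref{eq:cut}), the inequality then holds for every bounded, locally Lipschitz $u\ge0$ that vanishes there.

Write $d\nu=|f|\,dA$. We call $f$ {\sl doubling} if $\nu(D(a,2))\le C\nu(D(a,1))$ for all $a\in D$. For $R\ge1$, the disc $D(a,R+\frac12)$ is covered by a bounded number (depending on $R$) of discs $D(b,2)$ with $D(b,1)\subset D(a,R)$. Thus $f$ is doubling exactly when the functions
\begin{equation}\label{eq:fam}
\gamma^*f/\nu(D(\gamma(0),1)),\qquad\gamma\in\operatorname{Aut}(D),
\end{equation}
form a relatively compact subset of $H(D)$. Their closure does not contain $0$.

A {\sl Carleson--Newman sequence} $(a_j)$ is one with $\sup_\gamma\sum_j\delta(\gamma(a_j))<\infty$. These are the finite unions of interpolating sequences for $H^\infty$; finite and empty sequences are allowed. By Jensen's formula the corresponding Blaschke product $B$ satisfies
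\begin{equation}\label{eq:CN}
\int_D\log\frac1{|B\circ\gamma|}\,dA=\frac12\sum_j\delta(\gamma^{-1}(a_j))\le C\qquad(\gamma\in\operatorname{Aut}(D)).
\end{equation}

\begin{Th}\label{th:hardy}
Every strongly exposed $f\in A^1$ satisfies \eqref{eq:H}. Conversely, \eqref{eq:H} implies that $f$ is strongly exposed if $f$ is doubling, or if its zeros form a Carleson--Newman sequence.
\end{Th}

We first treat the main step, which concerns the second class. Write $f=Be^h$. Then $\gamma^*f=(B\circ\gamma)e^{h_\gamma}$, where $h_\gamma=h\circ\gamma+2\log\gamma'$.

\begin{Lem}\label{lem:tract}
Suppose that $f=Be^h$ satisfies \eqref{eq:H} and \eqref{eq:CN}. There is $M$ such that, for all $\gamma$ and all real $t$, the points with $|z|\le\frac12$ and $\Re h_\gamma(z)>t+M$ lie in a single component of $\{\Re h_\gamma>t\}$.
\end{Lem}
\begin{proof}
Put $s=\Re h_\gamma$ and $K=\gamma^{-1}(\{|z|\le r\})$. The oscillation of $s$ on $K$ equals that of $\Re h-2\log|(\gamma^{-1})'|$ on $\{|z|\le r\}$. It is therefore at most some $M_0$ independent of $\gamma$. So one of the values $t'=t$, $t'=t+M_0+1$ is omitted by $s$ on $K$. As $K$ is connected, it meets at most one component of $\{s>t'\}$. It suffices to prove that $s\le t'+C$ on $V\cap\{|z|\le\frac12\}$, for each component $V$ of $\{s>t'\}$ that misses $K$.

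Let $v=s-t'$ on $V$ and $v=0$ elsewhere. This function is subharmonic and locally Lipschitz. Put $u=\min(v,1)$, $b=B\circ\gamma$ and $m=\int_Dv\,dA$. Since $|b|e^v\ge v+\log|b|$, (\ref{eq:CN}) gives
$$m\le C+\int_{\{v\ge1\}}|b|e^v\,dA<\infty .$$
Apply \eqref{eq:H}, transplanted by $\gamma$, to $u$. Where $0<v<1$ we have $|\gamma^*f|\le e^{t'+1}$, and elsewhere $\nabla u=0$ almost everywhere. Hence
\begin{equation}\label{eq:m}
m\le C+C\int_D\delta|\nabla u|\,dA .
\end{equation}
Next let $\Theta=\int_0^v\min(x,1)\,dx$. Then $0\le\Theta\le v$ and $\nabla\Theta=u\nabla s$, so $\Delta\Theta=|\nabla u|^2$. The function $\eta=\max(\rho^2-|z|^2,0)^2$, $\rho<1$, has $\Delta\eta\le8$. Thus $\int\eta|\nabla u|^2\,dA=\int\Theta\Delta\eta\,dA\le8m$. Letting $\rho\to1$ and using the Cauchy--Schwarz inequality in (\ref{eq:m}), we get $m\le C+C\sqrt m$. So $m\le C$, and by subharmonicity $v\le4m\le C$ for $|z|\le\frac12$.
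\end{proof}

\begin{Prop}\label{prop:dist}
Under the hypotheses of Lemma~\ref{lem:tract}, on each compact subset of $D$ we have $|h_\gamma''|\le C(1+|h_\gamma'|)$, with $C$ independent of $\gamma$.
\end{Prop}
\begin{proof}
Since $h_{\gamma\circ\sigma}=h_\gamma\circ\sigma+2\log\sigma'$ up to a constant, it is enough to prove the estimate at the origin. We rescale in the manner of Zalcman \cite{zal}. For holomorphic $h$, let $Q[h]$ be the largest root of $Q^2+|h'|Q=|h''|$. This is a continuous non-negative function, and it scales like a first derivative.

Suppose that $h_n=h_{\gamma_n}$ and $Q[h_n](0)\to\infty$. Let $z_n$ maximize $(\frac14-|z|)Q[h_n](z)$ on $|z|\le\frac14$. Put $\rho_n=1/Q[h_n](z_n)$ and $H_n(\zeta)=h_n(z_n+\rho_n\zeta)$. Then $Q[H_n](0)=1$, and $Q[H_n]\le2$ on the discs $|\zeta|\le(\frac14-|z_n|)/(2\rho_n)$, which exhaust the plane. In other words,
$$|H_n''|\le4+2|H_n'|,\qquad|H_n''(0)|=1+|H_n'(0)|=:\lambda_n\ge1 .$$
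By Gronwall's inequality, a subsequence of $(H_n-H_n(0))/\lambda_n$ converges locally uniformly to an entire function $H$ with $|H''(0)|=1$.

We claim that there are a number $\tau$ and two arcs $\Gamma_+,\Gamma_-$, which meet in one point and cross there, such that
\begin{equation}\label{eq:cross}
\begin{aligned}
&\Re H>-\tau\text{ on }\Gamma_+,&&\Re H>\tau+M\text{ at both ends of }\Gamma_+,\\
&\Re H<\tau\text{ on }\Gamma_-,&&\Re H<-\tau\text{ at both ends of }\Gamma_- .
\end{aligned}
\end{equation}
If $H$ is a polynomial, its degree $d$ is at least $2$. After a rotation, $H(Rw)/R^d\to cw^d$ as $R\to\infty$, with $c>0$. In the $w$-plane take the broken lines $[1,0,e^{2\pi i/d}]$ and $[e^{\pi i/d},0,e^{-\pi i/d}]$, and let $\tau=cR^d/2$ with $R$ large.

If $H$ is transcendental, the Wiman--Valiron theorem \cite{hay} provides points $\zeta_k$ and numbers $m_k\to\infty$ such that $|H(\zeta_k)|\to\infty$ and $H(\zeta_ke^{w/m_k})/H(\zeta_k)\to e^w$ locally uniformly. After passing to a subsequence and translating $w$, we may replace the denominator by its modulus. Take the broken lines
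$$[0,\,-2,\,-2+2\pi i,\,2\pi i]\quad\text{and}\quad[\pi i,\,-3+\pi i,\,-3+3\pi i,\,3\pi i],$$
and let $\tau=|H(\zeta_k)|/2$ with $k$ large. This proves the claim.

For large $n$, the map $\zeta\mapsto z_n+\rho_n\zeta$ carries these arcs into $|z|\le\frac12$. There (\ref{eq:cross}) holds with $\Re H$ replaced by the harmonic function $s_n=\Re(h_n-h_n(z_n))/\lambda_n$. Because $\lambda_n\ge1$, Lemma~\ref{lem:tract} joins the ends of $\Gamma_+$ by a path in $D$ on which $s_n>\tau$. That path misses $\Gamma_-$. Together with $\Gamma_+$ it forms a closed curve that crosses $\Gamma_-$ exactly once, and therefore winds around one of the ends of $\Gamma_-$. On the curve $s_n>-\tau$, but at that end $s_n<-\tau$. This contradicts the minimum principle.
\end{proof}

We can now prove Theorem~\ref{th:hardy}.
\begin{proof}
If \eqref{eq:H} fails, there are test functions $u_n$, vanishing for $|z|\le1-1/n$, with $\|u_nf\|=1$ and $\int\delta|\nabla u_n|\,d\nu\to0$. Lemma~\ref{lem:dbar} gives $G_n\in A^1$ with $\|G_n-u_nf\|\to0$. This sequence degenerates, and both $\|G_n\|$ and $L(G_n)$ tend to $1$. So $f$ is not strongly exposed.

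Conversely, assume \eqref{eq:H}, and let $g$ be a phase limit along $(\gamma_n)$. Suppose that, for a subsequence and suitable $c_n>0$, the functions $c_n\gamma_n^*f$ converge locally uniformly to some $g_1\not\equiv0$. Then $\sgn g_1=\sgn g$, so $g_1$ is a positive multiple of $g$. For any test function $u$, the function $u\circ\gamma_n^{-1}$ eventually vanishes on $\{|z|\le r\}$. Passing to the limit in \eqref{eq:H}, we get $\kappa(g)\ge1/C$. By Theorem~\ref{th:main} it therefore remains to find the $c_n$.

For doubling $f$ they are given by (\ref{eq:fam}). In the other case we may assume that $B\circ\gamma_n$ converges locally uniformly, and by (\ref{eq:CN}) the limit is not identically zero. Hence, with $h_n=h_{\gamma_n}$, the functions $\sgn e^{h_n}$ converge in measure. Put $\lambda_n=1+|h_n'(0)|$. By Proposition~\ref{prop:dist} and Gronwall's inequality, $h_n'/\lambda_n$ is locally bounded. Lemma~\ref{lem:osc} now shows that $(\lambda_n)$ is bounded. So $c_n=e^{-\Re h_n(0)}$ will do.
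\end{proof}

\section{Carleson boxes and John domains.}
For an arc $I$ of $\TT=\partial D$ with normalized length $|I|$, let
$$S(I)=\{te^{i\theta}:e^{i\theta}\in I,\ 1-|I|\le t<1\}.$$
Let $T(I)$ be the part of $S(I)$ where $t<1-|I|/2$, and let $z_I$ be a central point of $T(I)$, with $z_\TT=0$. The condition in the next theorem is familiar from the theory of B\'ekoll\'e--Bonami weights \cite{apr}.

\begin{Th}\label{th:box}
A doubling function $f\in A^1$ is strongly exposed if and only if
\begin{equation}\label{eq:box}
\int_{S(I)}|f|\,dA\le C\int_{T(I)}|f|\,dA\qquad\text{for all arcs }I .
\end{equation}
\end{Th}

The proof requires a Poincar\'e inequality that tolerates zeros.

\begin{Lem}\label{lem:poinc}
Let $f$ be doubling and $R>0$. There is $C$ such that for all $a\in D$ and all Lipschitz functions $u$,
$$\inf_c\int_{D(a,R)}|u-c|\,d\nu\le C\int_{D(a,R+1)}\delta|\nabla u|\,d\nu .$$
\end{Lem}
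\begin{proof}
By the compactness in (\ref{eq:fam}), it suffices to take $a=0$ and to treat the weights $|g|$, for $g$ near a fixed $g_0\not\equiv0$. Choose a closed annulus $A=\{\rho_1\le|w|\le\rho_2\}$ in $D(0,R+1)\setminus D(0,R)$ on which $g_0$ has no zeros. Uniformly for $g$ near $g_0$, we have $|g|\asymp1$ on $A$, and $|g(w)|\asymp\prod_{j=1}^n|w-a_j|$ for $|w|\le\rho_2$, with $n$ fixed.

Let $z\in D(0,R)$. At least half of the rays from $z$ make an angle of at least $\pi/(2n)$ with every $a_j-z$. On these rays $|g(z)|\le C|g(w)|$. Integrate $\nabla u$ along them, from $z$ to the points of $A$, and average. With $u_A$ the mean of $u$ on $A$, we obtain
$$|u(z)-u_A||g(z)|\le C\int_{|w|\le\rho_2}\frac{1_A(w)|u(w)-u_A|+|\nabla u(w)||g(w)|}{|w-z|}\,dA(w).$$
Now integrate in $z$ and use the ordinary Poincar\'e inequality on $A$.
\end{proof}

We turn to Theorem~\ref{th:box}.
\begin{proof}
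By Theorem~\ref{th:hardy} we must show that \eqref{eq:H} and (\ref{eq:box}) are equivalent. Assume \eqref{eq:H}, and let $|I|\le(1-r)/4$. Take $u=1$ on $S(I)$ and $u=0$ off $S(3I)$, with $|\nabla u|\le C/|I|$. For every $\varepsilon>0$,
$$\nu(S(I))\le C\int_{S(3I)}\frac{\delta}{|I|}\,d\nu\le\varepsilon\nu(S(3I))+C_\varepsilon\nu(T(I)).$$
Here we used doubling on the part of $S(3I)$ where $C\delta>\varepsilon|I|$. Doubling also gives $\nu(T(3I))\le C\nu(T(I))$. For a small fixed $\varepsilon$, the ratio $q(I)=\nu(S(I))/\nu(T(I))$ therefore satisfies $q(I)\le\frac12q(3I)+C$. Since $q$ is bounded on arcs with $|I|>(1-r)/4$, iteration proves (\ref{eq:box}).

Conversely, assume (\ref{eq:box}). The sets $T(I)$, with $I$ dyadic, tile $D$. Let $\hat I$ be the parent of $I$, and choose $R$ so that $D(z_I,R)$ contains $T(I)$ and $T(J)$ whenever $\hat J=I$. Let $u$ be a test function that vanishes on $D(0,R)$. Lemma~\ref{lem:poinc} gives numbers $c_I$, with $c_\TT=0$, such that
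$$\int_{D(z_I,R)}|u-c_I|\,d\nu\le Ce_I,\qquad e_I=\int_{D(z_I,R+1)}\delta|\nabla u|\,d\nu .$$
In particular $|c_J-c_{\hat J}|\,\nu(T(J))\le C(e_J+e_{\hat J})$. Writing $c_I$ as a telescoping sum over the ancestors of $I$, we find
$$\int u\,d\nu\le C\sum_Ie_I+\sum_{J\ne\TT}|c_J-c_{\hat J}|\,\nu(S(J))\le C\sum_Ie_I .$$
The discs $D(z_I,R+1)$ have bounded overlap, so \eqref{eq:H} follows.
\end{proof}

Let $B$ be a Carleson--Newman Blaschke product, and let $\delta|h'|$ be bounded. Then $Be^h$ is doubling, by (\ref{eq:CN}) and the local boundedness of $h_\gamma-h_\gamma(0)$. For the same reason $\nu(T(I))\asymp|I|^2|e^{h(z_I)}|$.

\begin{Cor}
If $B$ is a Carleson--Newman Blaschke product, $h\in H(D)$, and $\limsup_{|z|\to1}\delta|h'|<2$, then $Be^h$ lies in $A^1$ and is strongly exposed.
\end{Cor}
\noindent Indeed, integration along radii gives $|e^h|\le C|e^{h(z_I)}|(|I|/\delta)^\theta$ on $S(I)$ for some $\theta<1$, and this implies (\ref{eq:box}).

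\begin{Cor}\label{cor:john}
Let $F$ map $D$ conformally onto a domain of finite area. Then $(F')^2$ is strongly exposed if and only if $F(D)$ is a John domain.
\end{Cor}
\begin{proof}
By Koebe's distortion theorem, $f=(F')^2$ is of the form just considered, with $B=1$. According to \cite[Theorem 5.2]{pom}, $F(D)$ is a John domain if and only if $\operatorname{diam}F(S(I))\le C|I||F'(z_I)|$ for all $I$. By the same theorem, this holds if and only if for some $\alpha>0$
$$\delta(z)|F'(z)|\le C(\delta(z)/|I|)^\alpha\,|I||F'(z_I)|\qquad(z\in S(I)).$$
The first inequality bounds the area of $F(S(I))$, and so implies (\ref{eq:box}). Conversely, (\ref{eq:box}) gives $\nu(S(J))\le(1-1/C)\nu(S(I))$ for each half $J$ of $I$. Iterating, we get $\nu(T(J))\le C(|J|/|I|)^{2\alpha}\nu(T(I))$ for all dyadic subarcs $J$ of $I$. This is the second inequality.
\end{proof}

\section{The Hardy inequality, Part II.}
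It is natural to hope that \eqref{eq:H} characterizes all strongly exposed points. It does not.

\begin{Th}\label{th:counter}
There is a function $f\in A^1$ that satisfies \eqref{eq:H} and is not strongly exposed.
\end{Th}

The idea is that $|f|$ can be enormous in a very thin channel. The Hardy inequality feels the channel, while convergence in measure ignores it. We use the classical entire function $E$ of \cite[Part III, Problems 158--160]{ps}. As $\xi\to\infty$, it satisfies
$$E(\xi)=\exp(e^\xi)+O(1/|\xi|)\quad\text{if }\Re\xi>0,\ |\Im\xi|<\pi,$$
and $E(\xi)=O(1/|\xi|)$ outside this half-strip. On the sector $\Sigma=\{\omega=x+iy:|y|<x\}$ we define
$$q_N(\omega)=\bigl(1+E(N-\omega)\bigr)(1+1/\omega)^6(1+\omega/N)^{-6}.$$

\begin{Lem}\label{lem:block}
There is $c_0>0$ such that $\kappa(q_N)\ge c_0$ on $\Sigma$ for all large $N$ with $e^{N-\pi/2}\in2\pi\mathbb Z$.
\end{Lem}
\begin{proof}
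All constants are independent of $N$, and $\rho=x-|y|$ is comparable to the conformal radius of $\Sigma$. Put $s=e^{N-x}\cos y$ for $|y|<\pi/2$, and $s=0$ otherwise. Define
$$W_0=(1+x/N)^{-6},\qquad p=(1+1/x)^6W_0,\qquad W=pe^s .$$
Let $W_1=W$ for $|y|<\pi/2$ and $W_1=0$ otherwise. Then $W\asymp W_0+W_1$. We first prove that test functions on $\Sigma$ satisfy
\begin{equation}\label{eq:W}
\int_\Sigma uW\le C\int_\Sigma\rho|\nabla u|W ,
\end{equation}
and then take the zeros of $q_N$ into account. The tool is the one-dimensional inequality
\begin{equation}\label{eq:1d}
\int_{t_0}^{t_1}uw\,dt\le u(t_0)J(t_0)+\int_{t_0}^{t_1}|u'|J\,dt,\qquad J(t)=\int_t^{t_1}w .
\end{equation}

We begin with $W_1$. Let $\ell(x)=\min(x,\pi/2)$. On a vertical segment $0<y<\ell$ the weight $W_1$ decreases, so $J\le(\ell-y)W_1\le\rho W_1$. Average (\ref{eq:1d}) over $t_0\in(0,\ell/2)$, and argue symmetrically for $y<0$. This bounds $\int uW_1$ by a constant times
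$$\int\rho|\nabla u|W_1+\int_{|y|<\ell/2}uW_1 .$$
The region $|y|<\ell/2$ is swept out by the curves $y=\theta\ell(x)$, $|\theta|<\frac12$. On them $\rho\asymp x$, and the weight with respect to $dx\,d\theta$ is $w=\ell pe^s$. Along each curve $s$ decreases, with $ds/dx\le-\cos(\pi/4)<-2/3$ for $x\le N$. The function $x^2w$ is comparable to $x^{-3}e^s$ on $(0,3]$, to $x^2e^s$ on $[3,N]$, and to $N^6x^{-4}e^s$ on $[N,\infty)$. Each of these is decreasing, and therefore $\int_x^\infty w\le Cxw(x)$. Since $u$ vanishes near $x=0$, (\ref{eq:1d}) yields
\begin{equation}\label{eq:W1}
\int uW_1\le C\int\rho|\nabla u|W_1 .
\end{equation}

For $W_0$, the same argument on vertical segments reduces the integral of $uW_0$ to the sector $|y|<x/2$. On the rays $y=\theta x$ the weight is $xW_0$. Its integral over $(x,\infty)$ for $x\ge N/4$, and over $(0,x)$ for $x\le N/2$, is at most $Cx^2W_0(x)$. Applying (\ref{eq:1d}) in both directions and averaging, we get
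$$\int uW_0\le C\int\rho|\nabla u|W_0+C\int_Pu,\qquad P=\{N/4<x<N/2,\ |y|<x/2\}.$$
Integration in $y$ gives $\int_Pu\le CN\int_P|\nabla u|+CN\int_{P\cap\{|y|<1\}}u$. On $P$ we have $\rho W_0\asymp N$, and on $P\cap\{|y|<1\}$ we have $W_1\ge N$. Together with (\ref{eq:W1}) this proves (\ref{eq:W}).

Now let $a_j$ be the zeros of $1+E$. By Rouch\'e's theorem, all but finitely many of them are simple and are given by $e^{a_j}=(2m+1)\pi i+o(1)$, $|m|\to\infty$. Let $A_j$ be the Euclidean disc with centre $N-a_j$ and radius $r_j=c|e^{-a_j}|$. For a small fixed $c$ the discs $3A_j$ are disjoint.

The boundary of $\Sigma$ crosses the lines $y=\pm\pi/2$ at points where $e^{N-\omega}$ is an even multiple of $\pi i$. Hence, for large $N$, the distance from $N-a_j$ to $\partial\Sigma$ is at least a fixed multiple of $|e^{-a_j}|$. Decreasing $c$, we may assume that no disc $3A_j$ meets $\partial\Sigma$. Only finitely many lie in $\Sigma$, and we discard the others.

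The asymptotics of $E$ show that $|q_N|\asymp W$ outside $\bigcup A_j$. On $2A_j$, both $\rho$ and $W$ are comparable to constants, $r_j\le C\rho$, and
$$|q_N|\asymp W\cdot(|\omega-N+a_j|/r_j)^{m_j},$$
where the multiplicities $m_j$ are bounded.

Let $u_j$ be the mean of $u$ on the annulus $2A_j\setminus A_j$. Form $\tilde u$ by replacing $u$ on $2A_j$ with $\chi_ju+(1-\chi_j)u_j$. Here $0\le\chi_j\le1$, $\chi_j=0$ on $A_j$, $\chi_j=1$ on $\partial(2A_j)$, and $|\nabla\chi_j|\le C/r_j$. The Poincar\'e inequality on the annulus, combined for the second estimate with outward integration along radii, gives
$$\int_{2A_j}|\nabla\tilde u|W\le C\int_{2A_j}|\nabla u||q_N|,\qquad\int_{2A_j}|u-u_j||q_N|\le Cr_j\int_{2A_j}|\nabla u||q_N| .$$
Applying (\ref{eq:W}) to $\tilde u$, we conclude that $\int u|q_N|\le C\int\rho|\nabla u||q_N|$.
\end{proof}

We now construct the function of Theorem~\ref{th:counter}.
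\begin{proof}
Take $N_k\to\infty$ as in Lemma~\ref{lem:block}. Take disjoint sets $V_k=D\cap\{|z-\zeta_k|<r_k\}$, with $\zeta_k\in\TT$ and $r_k<\frac12$. For $\varepsilon_k>0$ put
$$\omega_k=\Bigl(\varepsilon_k\frac{\zeta_k+z}{\zeta_k-z}\Bigr)^{1/2},\qquad H_k=\frac{1+E(N_k-\omega_k)}{1+E(N_k)}\Bigl(\frac{1+\omega_k}{1+\omega_k/N_k}\Bigr)^6 .$$
Then $\omega_k$ maps $D$ conformally onto $\Sigma$, and $(\omega_k')^2=\zeta_k^2\varepsilon_k^{-2}(\zeta_k+z)^{-4}\omega_k^6$. So $\omega_k^*q_{N_k}$ is a constant multiple of $(\zeta_k+z)^{-4}H_k$. The number $M_k=\sup_D|H_k|$ is finite and does not depend on $\varepsilon_k$. As $\varepsilon_k\to0$, $H_k$ tends to $1$ uniformly off each neighbourhood of $\zeta_k$.

Let $R$ be a constant, to be fixed below. Choose $V_k'\subset V_k$ of the same form, with area at most $2^{-k}/M_k$, and at hyperbolic distance more than $R+k$ from $D\setminus V_k$. Then choose $\varepsilon_k$ so small that $|H_k-1|<2^{-k-1}$ off $V_k'$ and $\omega_k^{-1}(N_k)\in V_k'$. The product $f=\prod H_k$ converges and belongs to $A^1$. Off $\bigcup V_k'$ we have $|f|\asymp1$, and on $V_k$
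$$f=\lambda_kb_k\,\omega_k^*q_{N_k},\qquad\lambda_k>0,\quad b_k\text{ holomorphic},\quad|b_k|\asymp1 .$$
The constants in these comparisons are absolute.

A set of hyperbolic diameter at most $R$ either lies in some $V_k$ or misses every $V_k'$. The constant function $1$ satisfies \eqref{eq:H} with $r=\frac12$, by (\ref{eq:1d}) on radii. With Lemma~\ref{lem:block} it follows that $f$ satisfies \eqref{eq:H}, with $r=\frac12$ and a constant $C_0$ independent of $R$, for those $u$ whose support has diameter at most $R$. Take the partition $(u_j)$ of Lemma~\ref{lem:part} with $\varepsilon=1/(2C_0)$, and let $R$ be the diameter of its supports. For any test function $u$ vanishing on $\{|z|\le\frac12\}$, summing the inequalities for the $uu_j$ gives
$$\int u\,d\nu\le C_0\int\delta|\nabla u|\,d\nu+\frac12\int u\,d\nu .$$
Thus $f$ satisfies \eqref{eq:H}.

Finally, fix a conformal map $\Omega:D\to\Sigma$ with $\Omega(0)=1$, and let $\gamma_k=\omega_k^{-1}\circ(N_k\Omega)$. Then $|\gamma_k(0)|\to1$ and $\gamma_k(D(0,k))\subset V_k$. Along a subsequence, $b_k\circ\gamma_k$ converges to a bounded zero-free function $b$. Moreover $q_N(N\omega)\to(1+\omega)^{-6}$ for every non-real $\omega\in\Sigma$. Hence $g=b\,(1+\Omega)^{-6}(\Omega')^2$ is a phase limit of $f$. It is integrable, so $\kappa(g)=0$. By Theorem~\ref{th:main}, $f$ is not strongly exposed.
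\end{proof}

\section{The functions $(1-z)^\beta$.}
Let $\varphi_\beta=\sgn(1-z)^\beta$, and let $(A^1)^\perp$ consist of the $k\in L^\infty$ with $\int_Dg\overline k\,dA=0$ for all $g\in A^1$. The next result was conjectured in \cite{bw} for $-2<\beta<0$, where the lower bound was proved. The constant is the one that Friedrichs \cite{fr} found at a corner of opening $\pi(\beta+2)/2$. Integration along the lines of a strip is a classical device in the theory of extremal quasiconformal maps.

\begin{Th}\label{th:beta}
For every real $\beta$, the $L^\infty$-distance of $\varphi_\beta$ to $(A^1)^\perp+C(\overline D)$ equals
$$d_\beta=\frac2\pi\,\frac{|\sin(\pi\beta/2)|}{|\beta+2|}\qquad(d_{-2}=1).$$
\end{Th}
\begin{proof}
The function $w=\log\frac{1-z}{1+z}=x+iy$ maps $D$ onto the strip $|y|<\pi/2$. Put
$$\psi=e^{i(\beta+2)y}\sgn(w')^2=\varphi_\beta\,\sgn(1+z)^{-\beta-4}.$$
Every $g\in A^1$ equals $w^*G$, with $G$ holomorphic and integrable on the strip. By Cauchy's theorem $c=\int G(x+iy)\,dx$ does not depend on $y$. Consequently
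\begin{equation}\label{eq:strip}
\|g\|\ge|c|,\qquad\Bigl|\int_Dg\overline\psi\,dA\Bigr|=\Bigl|\frac c\pi\int_{-\pi/2}^{\pi/2}e^{-i(\beta+2)y}\,dy\Bigr|=d_\beta|c| .
\end{equation}
By the Hahn--Banach theorem there is $k\in(A^1)^\perp$ with $\|\psi-k\|_\infty\le d_\beta$. Take a continuous function $0\le\chi\le1$ that equals $1$ near $z=1$ and $0$ near $z=-1$. Then $\varphi_\beta-\chi\psi\in C(\overline D)$. Also $\chi k\in(A^1)^\perp+C(\overline D)$, because this space is a $C(\overline D)$-module \cite[Theorem 4]{bw}. So the distance is at most $\|\chi(\psi-k)\|_\infty\le d_\beta$.

For the lower bound take $G(w)=\exp(-(\varepsilon w+1/\varepsilon)^2)$, for which $\|w^*G\|/c\to1$ as $\varepsilon\to0$. The mass of the normalized functions $g_\varepsilon=w^*G/\|w^*G\|$ concentrates at $z=1$, where $\varphi_\beta-\psi$ tends to zero. By (\ref{eq:strip}), $|\int g_\varepsilon\overline{\varphi_\beta}\,dA|\to d_\beta$. On the other hand, $\int g_\varepsilon\overline k\,dA\to0$ when $k$ is a polynomial in $z$ and $\overline z$, since the integral involves only finitely many Taylor coefficients of $g_\varepsilon$. By approximation this holds for all $k\in(A^1)^\perp+C(\overline D)$. So the distance is at least $d_\beta$.
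\end{proof}

Since $d_\beta<1$ for $\beta>-2$, the criterion of \cite[Theorem 1]{bw} shows that $(1-z)^\beta$ is strongly exposed whenever it belongs to $A^1$. By \cite[Corollary 3]{bw}, so is every product $\prod_{i=1}^n(1-z\overline{z_i})^{\beta_i}$ with distinct $z_i\in\TT$ and $\beta_i>-2$.

One point is left open. Theorem~\ref{th:counter} shows that the converse in Theorem~\ref{th:hardy} needs some hypothesis, but ours may not be the weakest. In both classes of that theorem, the number of zeros of $f$ in $D(a,1)$ is bounded independently of $a$. We have no proof that this alone is enough.

\begin{Conj}
If the number of zeros of $f\in A^1$ in $D(a,1)$ is bounded independently of $a$, then \eqref{eq:H} implies that $f$ is strongly exposed.
\end{Conj}

\end{document}
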